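\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{present}[thm]{Presentation}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\vv}{\mathbf{v}}

\title{Coherence for inverse images, direct images, tensor products, and internal homs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inverse images, direct images, tensor products, and internal homs of sheaves are related by many canonical maps. Lipman asked for a theorem or an algorithm that says when two such maps agree. We give both for these four operations. We classify the canonical maps over any category of spaces, using a Grothendieck construction of cliques, and decide their equality when that category is finite. When the spaces form a commutative diagram, each canonical map has a normal form consisting of two maps of finite sets, computable in polynomial time. In that case an equation follows from the axioms exactly when it holds for families of complex vector spaces indexed by sets.
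\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the work in Grothendieck duality goes into checking that two canonical maps are the same. A great many of these maps come from a short list of axioms. Fix a small category $\B$, thought of as a category of spaces. A {\bf system} over $\B$ consists of
\begin{itemize}
\item a closed symmetric monoidal category $\C_x$ for each object $x$, with unit $I$ and internal hom $[-,-]$,
\item a strong symmetric monoidal functor $f^*\colon \C_y\to\C_x$ with a right adjoint $f_*$, for each arrow $f\colon x\to y$, and
\item monoidal isomorphisms $f^*g^*\cong(gf)^*$ and $1^*\cong\mathrm{id}$ that satisfy the associativity and unit conditions for a pseudofunctor.
\end{itemize}
Derived categories of ringed spaces are the main example \cite[Chapter 3]{lipman}.

Fix also a set of {\bf variables}, each assigned to an object of $\B$ called its {\bf home}. A {\bf formal object} is an expression in the variables, $I$, $\otimes$, $[-,-]$, $f^*$, and $f_*$. A {\bf formal morphism} is built by composition and these four operations from identities, the constraint isomorphisms and their inverses, and the units and counits of the adjunctions. The projection map $f_*A\otimes B\to f_*(A\otimes f^*B)$, the base change map of a commuting square, and the map $f^*[A,B]\to[f^*A,f^*B]$ are examples. Two parallel formal morphisms are {\bf equal} if they agree in every system under every assignment of objects to the variables, that is, if their equality follows from the axioms.

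Parallel formal morphisms need not be equal, as the two maps $f_*I\rightrightarrows f_*I\otimes f_*I$ show. Lipman asked for a coherence theorem for diagrams of this kind, or for an algorithm that decides whether they commute \cite{lipman,lipman_talk}. Fausk, Hu, and May also raise the coherence problem \cite{fhm}.

To formal objects $A$ and $A'$ over the same space we attach a category $\Sp(A,A')$. Its objects, called {\bf supports}, are finite combinatorial data (Definition \ref{def:support}).

\begin{thm}\label{intro:general}
For every $\B$, the formal morphisms $A\to A'$ up to equality are in bijection with the connected components of $\Sp(A,A')$. If $\B$ is finite, there are finitely many of them and their equality is decidable.
\end{thm}

A commutative diagram of spaces is a diagram indexed by a poset, and for posets we can say much more. A support is then a pair of maps of finite sets, and some supports are {\bf reduced} (Definition \ref{def:reduced}). Let $K$ be a field of infinite transcendence degree over its prime field, for instance $\mathbb{C}$. Each functor $X\colon\B\to\mathbf{Set}$ gives a system in which $\C_x$ is the category of $X_x$-indexed families of $K$-vector spaces. Here $\otimes$ and $[-,-]$ are pointwise, $f^*$ is reindexing, and $f_*$ is the product over the fibers.

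\begin{thm}\label{intro:poset}
Let $\B$ be a poset. Every formal morphism has a unique reduced support, which can be computed in polynomial time. For two parallel formal morphisms the following are equivalent.
\begin{enumerate}[(a)]
\item They are equal.
\item They have the same reduced support.
\item They agree in every system of families of $K$-vector spaces.
\end{enumerate}
\end{thm}

\begin{cor}\label{intro:ringed}
Let $\B$ be a poset. A formal diagram commutes for the derived operations on every $\B$-indexed diagram of ringed spaces if and only if its commutativity follows from the axioms. The same holds with schemes in place of ringed spaces.
\end{cor}

So a diagram in derived categories can be verified by following elements through vector spaces. Modules over commutative rings do not give a valid test (Example \ref{ex:fubini}).

Lipman's question also concerns the twisted inverse image $f^!$ and the inverses of the projection and base change maps, when these exist. We do not treat those here.

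\begin{table}[h]
\begin{tabular}{rcc}
{\bf Operations} & {\bf Base} & {\bf References}\\\hline
$\otimes$, $[-,-]$ & a point & \cite{kelly_maclane,soloviev,soloviev_orevkov}\\
$\otimes$, $[-,-]$, $f_*$ & one arrow & \cite{lewis}\\
$\otimes$, $f_*$ & one arrow & \cite{lewis,mp}\\
$f^*$, $f_*$ & a category & \cite{csz,dpp,reich}\\\hline
$\otimes$, $[-,-]$, $f^*$, $f_*$ & a category & Theorem \ref{intro:general}\\
$\otimes$, $[-,-]$, $f^*$, $f_*$ & a poset & Theorem \ref{intro:poset}\\\hline
\end{tabular}
\vspace{1em}
\caption{Coherence results for the four operations}\label{table}
\end{table}

Table \ref{table} lists the closest earlier results. Kelly and Mac Lane \cite{kelly_maclane} proved coherence for closed categories under a restriction on the objects, and Lewis \cite{lewis} added one lax functor, with no adjoint. When $\B$ is a point, the test by vector spaces is Soloviev's theorem \cite{soloviev}, which proved a conjecture of Mac Lane, and a polynomial algorithm is due to Soloviev and Orevkov \cite{soloviev_orevkov}. Adjoints without tensor products are studied in \cite{csz,dpp,reich}. Already for those, equality is undecidable over a suitable infinite base \cite{dpp_undecidable}. We know of no earlier classification, or complete test, for the four operations together.

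We take the language of cliques and the use of a supporting invariant from Malkiewich and Ponto \cite{mp}. They collect presentations that differ inessentially into cliques, assemble the cliques by a Grothendieck construction over a combinatorial category, and recover that category from a supporting invariant. Our proof rests on two ideas from proof theory. One is cut elimination, as in \cite{lambek,kelly_maclane}; Licata, Shulman, and Riley \cite{lsr} prove it for a wide class of calculi with adjoints. The other is the inversion of evaluation due to Berger and Schwichtenberg \cite{bs}. Our reduced supports are close in spirit to the maximally multifocused proofs of \cite{cms}.

\subsection*{Outline}
Section \ref{sec:cliques} recalls cliques and uses them to remove the constraint isomorphisms from the notation. Section \ref{sec:present} gives generators and relations for formal morphisms. Section \ref{sec:general} proves Theorem \ref{intro:general}. Section \ref{sec:poset} proves Theorem \ref{intro:poset} and Corollary \ref{intro:ringed}, and ends with examples.

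\section{Cliques of tensor products}\label{sec:cliques}

The first two definitions are from \cite[\S 2]{mp}.

\begin{defn}
An {\bf abstract clique} is a category equivalent to a point. A {\bf clique} in a category is a functor into it from an abstract clique, and the objects in its image are its {\bf models}. A {\bf map of cliques} is a family of morphisms, from each model of one clique to each model of another, that commutes with the isomorphisms in the two cliques.
\end{defn}

Such a map may be specified on any nonempty compatible set of pairs of models. These are called its {\bf admissible models}.

\begin{defn}
Let $\mathbf{I}$ be a category, with an abstract clique $\D(i)$ for each object $i$. The {\bf Grothendieck construction} $\int_{\mathbf{I}}\D$ has objects the pairs $(i,d)$ with $d\in\D(i)$. Its morphisms $(i,d)\to(j,e)$ are the morphisms $i\to j$.
\end{defn}

The projection $\int_{\mathbf{I}}\D\to\mathbf{I}$ is fully faithful and surjective on objects, so it is an equivalence.

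\begin{rmk}\label{plan}
We present the proof in four steps, parallel to those of \cite{mp}.
\begin{enumerate}[(i)]
\item Sort the expressions for formal morphisms into cliques indexed by supports.
\item Define a functor from the resulting Grothendieck construction to the set of formal morphisms.
\item Show that it reaches every formal morphism.
\item Recover the component of a support from the formal morphism.
\end{enumerate}
\end{rmk}

Fix a system. An {\bf entry} over $x$ is a pair $(A,g)$ with $g\colon x\to y$ and $A\in\C_y$. A {\bf list} over $x$ is a finite sequence of entries over $x$, and we write concatenation as juxtaposition. For $k\colon w\to x$, the list $k^*\Gamma$ is obtained from $\Gamma$ by replacing each $(A,g)$ with $(A,gk)$.

Regard the entries of $\Gamma$ as distinct. By Mac Lane's coherence theorem, the tensor products of the objects $g^*A$, with any order, bracketing, and added units, form a clique $\cl{\Gamma}$ in $\C_x$. Write $\C_x(\Gamma,\Delta)$ for the set of maps of cliques $\cl{\Gamma}\to\cl{\Delta}$.

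\begin{lem}\label{lem:strict}
The constraints give invertible maps of cliques
\[\cl{\Gamma}\otimes\cl{\Delta}\to\cl{\Gamma\Delta},\qquad k^*\cl{\Gamma}\to\cl{k^*\Gamma}.\]
With these, the lists over $x$ form a symmetric strict monoidal category, and $k^*$ is a strict symmetric monoidal functor that depends strictly functorially on $k$.
\end{lem}

\begin{proof}
For the first map, each model of the source is a model of the target. For the second, distribute $k^*$ over the tensor product and apply $k^*g^*\cong(gk)^*$ to each factor. By coherence for strong symmetric monoidal functors \cite{mp}, this is a map of cliques and is compatible with the first.

For composable arrows $l$ and $k$ we must compare two maps $l^*k^*\cl{\Gamma}\to\cl{(kl)^*\Gamma}$. The isomorphism $l^*k^*\cong(kl)^*$ is monoidal, so it suffices to compare them when $\Gamma$ is a single entry. There they agree by the associativity condition. The unit condition handles identity arrows in the same way.
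\end{proof}

From now on we suppress these isomorphisms. We also suppress permutations when the entries are labeled.

The two adjunctions combine into one universal property. Let $f\colon x\to y$, let $P$ and $Q$ be lists over $x$, and put $N=f_*[\cl{P},\cl{Q}]$. The counits give a map $\ev\in\C_x((N,f)P,Q)$, and for each list $\Gamma$ over $y$ there is a bijection
\begin{equation}\label{eq:adj}
\C_y(\Gamma,(N,1))\to\C_x((f^*\Gamma)P,Q),\qquad u\mapsto \ev\circ(f^*u\otimes 1_P).
\end{equation}
We call its inverse $\lambda$. Naturality in $\Gamma$ says that
\begin{equation}\label{eq:nat}
\lambda\big(t\circ(f^*u\otimes 1_P)\big)=\lambda(t)\circ u.
\end{equation}

\section{Presentations of formal morphisms}\label{sec:present}

We begin with a standard form for the objects.

\begin{defn}
A {\bf shape} with home $y$ is either a variable with home $y$ or an expression $f_*[P,Q]$. In the second case $f\colon x\to y$ is an arrow and $P,Q$ are lists of shapes over $x$, meaning lists of pairs $(N,g)$ with $g$ an arrow from $x$ to the home of the shape $N$. We call $f_*[P,Q]$ {\bf compound}, and call $x$ its {\bf stage}.
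\end{defn}

In a system, the shape $f_*[P,Q]$ denotes $f_*[\cl{P},\cl{Q}]$. Assign a list of shapes $A^\flat$ to each formal object $A$ by the rules
\begin{gather*}
p^\flat=(p,1),\qquad I^\flat=\emptyset,\qquad (A\otimes B)^\flat=A^\flat B^\flat,\qquad (f^*A)^\flat=f^*(A^\flat),\\
[A,B]^\flat=(1_*[A^\flat,B^\flat],1),\qquad (f_*A)^\flat=(f_*[\emptyset,A^\flat],1).
\end{gather*}
By induction, using Lemma \ref{lem:strict} and the isomorphisms $1_*\cong\mathrm{id}$ and $[I,-]\cong\mathrm{id}$, there are formal isomorphisms $A\cong\cl{A^\flat}$.

\begin{lem}\label{lem:flat}
Along these isomorphisms, every formal morphism is obtained from permutations and the maps $\ev$ by composition, $\otimes$, the functors $k^*$, and $\lambda$.
\end{lem}

\begin{proof}
The constraints become permutations by Lemma \ref{lem:strict}. The counits become $\ev$, and the units become $\lambda(1)$. The two remaining operations on morphisms are $f_*u=\lambda(u\circ\ev)$ and $[u,v]=\lambda(v\circ\ev\circ(1\otimes u))$.
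\end{proof}

It therefore suffices to study formal morphisms between lists of shapes. A {\bf context} is such a list whose entries carry distinct labels, called {\bf wires}. We take contexts up to reordering.

\begin{present}\label{present}
We define values, tuples, calls, and terms together, along with the maps $\sem{-}$ that they denote. Contexts written side by side have disjoint sets of wires.
\begin{enumerate}[label={\bfseries G\arabic*}]
\item\label{g:wire} A wire of type $(p,1)$, for a variable $p$, is a {\bf value} of shape $p$ whose context is that wire. It denotes the identity.
\item\label{g:box} Let $N=f_*[P,Q]$ have home $y$, let $\Gamma$ be a context over $y$, and let $t$ be a term from $(f^*\Gamma)P$ to $Q$. Then the {\bf box} $\lambda P.t$ is a value of shape $N$ with context $\Gamma$. It {\bf binds} the wires of $P$ and denotes $\lambda\sem{t}$.
\item\label{g:tuple} For $1\le j\le r$, let $v_j$ be a value of shape $N_j$ with context $\Gamma_j$, and let $g_j$ be an arrow from $x$ to the home of $N_j$. Then $\vv=(v_1,\ldots,v_r)$ is a {\bf tuple} over $x$ from $(g_1^*\Gamma_1)\cdots(g_r^*\Gamma_r)$ to $(N_1,g_1)\cdots(N_r,g_r)$. It denotes $\bigotimes_j g_j^*\sem{v_j}$.
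\item\label{g:call} Let $N=f_*[P,Q]$ have stage $x$, let $n$ be a wire of type $(N,f)$, and let $\vv$ be a tuple from $\Delta$ to $P$. Then $c=n(\vv)$ is a {\bf call} with {\bf head} $n$ and stage $x$. It {\bf uses} the context $n\Delta$, {\bf produces} new wires of type $Q$, and denotes $\ev\circ(1\otimes\sem{\vv})$.
\item\label{g:term} A tuple is a {\bf term}. Suppose $c$ is a call of stage $x$ that uses $\Theta$ and produces $Q$, that $h\colon w\to x$ is an arrow, and that $t$ is a term over $w$ from $\Gamma(h^*Q)$ to $R$. Then $(h^*c;t)$ is a term from $\Gamma(h^*\Theta)$ to $R$. It denotes $\sem{t}\circ(1\otimes h^*\sem{c})$.
\end{enumerate}
Wires that are bound or produced may be renamed. The {\bf bodies} of a term are the term itself and the terms inside its boxes. Each body is a sequence of calls followed by a final tuple.

There are two relations, which may be applied in any body.
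\begin{enumerate}[label={\bfseries R\arabic*}]
\item\label{r:swap} ({\bf swap}) Interchange two adjacent calls, if the second uses no wire produced by the first.
\item\label{r:float} ({\bf float}) Let $\lambda P.(h^*c;t)$ be a box of shape $f_*[P,Q]$, with $f\colon x\to y$, and let $c$ use $\Theta$. Suppose there is an arrow $l$ such that $h=lf$ and the context of the box has the form $\Gamma(l^*\Theta)$. The box is an entry of a call, or of the final tuple, in a body over some $w$, and it is pulled back to that body along some $k\colon w\to y$. Replace the box by $\lambda P.t$, and insert $(lk)^*c$ just before that call or tuple.
\end{enumerate}
We write $\sim$ for the equivalence relation that they generate.
\end{present}

\begin{lem}\label{lem:sound}
If $t\sim t'$ then $\sem{t}$ and $\sem{t'}$ are equal formal morphisms.
\end{lem}

\begin{proof}
For \ref{r:swap} this is the interchange law. For \ref{r:float}, equation \eqref{eq:nat} gives
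\[\sem{\lambda P.(h^*c;t)}=\sem{\lambda P.t}\circ(1\otimes l^*\sem{c}).\]
Apply $k^*$ and use Lemma \ref{lem:strict}.
\end{proof}

The source $\Gamma$ and target $R$ of a term determine all of its parts, though not their arrangement. Divide the occurrences of shapes in $\Gamma$ and $R$ into {\bf inputs} and {\bf outputs} as follows. The entries of $\Gamma$ are inputs and those of $R$ are outputs. In an occurrence of $f_*[P,Q]$, the entries of $Q$ are of the same kind as that occurrence, and the entries of $P$ are of the other kind.

By induction on Presentation \ref{present}, a term has exactly one wire for each input and one value for each output. Each compound input is the head of exactly one call, and each other input is used exactly once in \ref{g:wire}. We use the inputs as labels for the wires.

The next lemma is the cut elimination step.

\begin{lem}\label{lem:cut}
Let $v$ be a value of shape $N$ with context $\Delta$, and let $t$ be a term from $\Gamma(N,g)$ to $R$. One can compute a term from $\Gamma(g^*\Delta)$ to $R$ that denotes $\sem{t}\circ(1\otimes g^*\sem{v})$.
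\end{lem}

\begin{proof}
The proof is by induction on the size of $N$. If $N$ is a variable then $v$ is a wire, and we rename.

Otherwise $N=f_*[P,Q]$ and $v=\lambda P.t_0$. The wire $n$ of type $(N,g)$ is the head of one call in $t$. In each box that encloses this call, $n$ appears in the context with some type $(N,g')$, and we replace it there by $g'^*\Delta$. By \eqref{eq:nat} and Lemma \ref{lem:strict}, it then suffices to treat the body that contains the call. By the interchange law we may discard the earlier calls of that body. So assume $t=(h^*n(\mathbf{u});s)$.

By \eqref{eq:adj},
\[\ev\circ(f^*\sem{v}\otimes\sem{\mathbf{u}})=\sem{t_0}\circ(1\otimes\sem{\mathbf{u}}).\]
The shapes in $P$ are smaller than $N$, so we can substitute the entries of $\mathbf{u}$ into $t_0$ one at a time. The result is a term $(h_1^*c_1;\ldots;h_r^*c_r;\mathbf{q})$ with target $Q$. The shapes in $Q$ are also smaller than $N$, so we can substitute the entries of $\mathbf{q}$ into $s$, obtaining $s'$. The required term is $((h_1h)^*c_1;\ldots;(h_rh)^*c_r;s')$.
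\end{proof}

\begin{lem}[Remark \ref{plan}(iii)]\label{lem:onto}
Every formal morphism between lists of shapes is denoted by a term, which can be computed from it.
\end{lem}

\begin{proof}
We go through the operations in Lemma \ref{lem:flat}. For a wire $n$ of shape $N$, define a value $\iota(n)$ that denotes the identity of $N$. If $N$ is a variable, take $n$. If $N=f_*[P,Q]$, take $\lambda P.(n(\iota P);\iota Q)$, where $\iota$ is applied to each wire of a list. The body of this box denotes $\ev$, and tuples of the values $\iota(n)$ denote the permutations.

The operation $\lambda$ is \ref{g:box}. The functor $k^*$ precomposes with $k$ the arrows attached to the outermost calls and the final tuple. For $\otimes$, concatenate the two sequences of calls and the two final tuples. To follow a term $s$ by a term $t$, substitute the final tuple of $s$ into $t$ by Lemma \ref{lem:cut}, and put the calls of $s$ in front.
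\end{proof}

\section{Coherence over an arbitrary base}\label{sec:general}

In this section we prove Theorem \ref{intro:general}. Fix lists of shapes $\Gamma$ and $R$ over the same object.

\begin{defn}\label{def:support}
The {\bf support} of a term from $\Gamma$ to $R$ is what remains when the order of the calls in each body is forgotten. Let $\Sp(\Gamma,R)$ be the free category with these supports as objects, and with a generator $U\to U'$ whenever \ref{r:float} takes some term with support $U$ to some term with support $U'$. For formal objects, put $\Sp(A,A')=\Sp(A^\flat,A'^\flat)$.
\end{defn}

\begin{lem}[Remark \ref{plan}(i)]\label{lem:clique}
Any two terms with the same support are related by a sequence of swaps.
\end{lem}

\begin{proof}
The support records which wires each call uses and produces. An ordering of the calls in a body is allowed exactly when each call follows those whose products it uses. So the allowed orderings are the linear extensions of a finite partial order. Any two linear extensions are connected by interchanges of adjacent incomparable elements, and different bodies can be reordered independently.
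\end{proof}

Let $\D(U)$ be the abstract clique whose objects are the terms with support $U$. Regard the set $F(\Gamma,R)$ of formal morphisms up to equality as a discrete category. By Lemmas \ref{lem:sound} and \ref{lem:clique}, the map $\sem{-}$ makes each $\D(U)$ a clique in $F(\Gamma,R)$. Each generator $U\to U'$ gives a map of cliques, whose admissible models are the terms to which the float applies. We obtain a functor (Remark \ref{plan}(ii))
\begin{equation}\label{eq:groth}
\int_{\Sp(\Gamma,R)}\D\longrightarrow F(\Gamma,R).
\end{equation}
The components of its source are the $\sim$-classes of terms.

\begin{thm}[Remark \ref{plan}(iv)]\label{thm:components}
The functor \eqref{eq:groth} is a bijection on connected components.
\end{thm}

\begin{proof}
It is surjective by Lemma \ref{lem:onto}. For injectivity we build a system in which $\sem{t}$ determines the class of $t$.

\emph{The system.} Let $\A_x$ be the category whose objects are the lists of shapes over $x$. A morphism $\Gamma\to\Delta$ is a sequence of calls $h_i^*c_i$ starting from $\Gamma$, followed by a type-preserving bijection from the remaining wires to $\Delta$, modulo \ref{r:swap} and \ref{r:float}. Composition is concatenation. By \ref{r:swap}, juxtaposition makes $\A_x$ symmetric strict monoidal. The functors $k^*$ are strict symmetric monoidal and strictly functorial in $k$.

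Let $\C_x$ be the category of presheaves of sets on $\A_x$, with the convolution product. Extend each $k^*$ to presheaves by left Kan extension, so that $k_*$ is restriction. This is a system, and the Yoneda embeddings $Y\colon\A_x\to\C_x$ are strong symmetric monoidal and commute with $k^*$ \cite{day,im_kelly}. A map $G\otimes G'\to H$ is a natural family of maps $G(\Gamma)\times G'(\Delta)\to H(\Gamma\Delta)$. Assign the presheaf $Y(p,1)$ to each variable $p$.

Let $T(R)$ be the presheaf that sends $\Gamma$ to the set of $\sim$-classes of terms from $\Gamma$ to $R$. Morphisms of $\A_x$ act by putting their calls in front. The operations $\otimes$ and $k^*$ on terms, from the proof of Lemma \ref{lem:onto}, give maps
\begin{equation}\label{eq:Tlax}
T(R)\otimes T(R')\to T(RR'),\qquad k^*T(R)\to T(k^*R).
\end{equation}

\emph{Two comparison maps.} By induction on a shape $N$ we define
\[e_N\colon Y(N,1)\to N,\qquad r_N\colon N\to T(N,1).\]
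Pulling back and tensoring these, and using \eqref{eq:Tlax}, gives maps $e_\Gamma\colon Y\Gamma\to\cl{\Gamma}$ and $r_R\colon\cl{R}\to T(R)$ for lists. For a variable, $e_p$ is the identity and $r_p$ classifies the term consisting of one wire.

Let $N=f_*[P,Q]$, and let $n$ be a wire of type $(N,f)$. Replacing the final tuple $\vv$ of a term by the call $n(\vv)$ respects $\sim$ and is natural in the source of the term. So it defines a map $a\colon Y(N,f)\otimes T(P)\to YQ$. Put
\[e_N=\lambda\big(e_Q\circ a\circ(1\otimes r_P)\big).\]
To define $r_N$, take an element $\varphi\colon Y\Gamma\to N$. The composite $r_Q\circ\ev\circ(f^*\varphi\otimes e_P)$ classifies the class of a term $t$ from $(f^*\Gamma)P$ to $Q$. Let $r_N(\varphi)$ be the class of the tuple $(\lambda P.t)$. This is natural in $\Gamma$, because \ref{r:float} gives $(\lambda P.(f^*u;t))\sim(u;(\lambda P.t))$ for each sequence of calls $u$ over the home of $N$.

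\emph{Recovering the term.} We claim that
\begin{equation}\label{eq:nbe}
r_R\circ\sem{t}\circ e_\Gamma=[t],\qquad \sem{c}\circ e_\Theta=e_Q\circ Y(c)
\end{equation}
for each term $t$ from $\Gamma$ to $R$ and each call $c$ that uses $\Theta$ and produces $Q$. Here $[t]\colon Y\Gamma\to T(R)$ classifies $t$, and values count as one-entry tuples. We use induction on Presentation \ref{present}.

The case \ref{g:wire} holds by the definition of $r_p$, and \ref{g:tuple} by the definition of $r_R$. For \ref{g:box}, put $\varphi=\lambda\sem{t}\circ e_\Gamma$. Then $\ev\circ(f^*\varphi\otimes e_P)=\sem{t}\circ e_{(f^*\Gamma)P}$ by \eqref{eq:adj}, so $r_N(\varphi)=[\lambda P.t]$ by induction. For \ref{g:call},
\[\sem{c}\circ e_{n\Delta}=e_Q\circ a\circ\big(1\otimes(r_P\circ\sem{\vv}\circ e_\Delta)\big)=e_Q\circ a\circ(1\otimes[\vv])=e_Q\circ Y(c).\]
For \ref{g:term}, the two inductive hypotheses show that the left side of the first equation in \eqref{eq:nbe} is $[t]\circ Y(1\otimes h^*c)$. This is $[h^*c;t]$.

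By \eqref{eq:nbe}, terms that denote the same map in this system are related by $\sim$.
\end{proof}

The Grothendieck construction in \eqref{eq:groth} is equivalent to $\Sp(\Gamma,R)$, so the first part of Theorem \ref{intro:general} follows.

A term from $\Gamma$ to $R$ has a fixed finite set of wires, values, and calls, and it involves at most one choice of arrow for each call and for each pair of a wire and a value. So if $\B$ is finite there are finitely many terms, and they can be listed. To compare two formal morphisms, compute terms for them by Lemma \ref{lem:onto} and test whether these are connected in the finite graph of swaps and floats. Theorem \ref{intro:general} is now proved.

\section{Coherence over a poset}\label{sec:poset}

In this section $\B$ is a poset, with an arrow $x\to y$ when $x\le y$. We continue to fix lists of shapes $\Gamma$ and $R$ over an object $w$.

\subsection{Reduced supports}

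There are now no arrows to choose. The support of a term is therefore the pair of maps of finite sets
\begin{align*}
\kappa&\colon\{\text{outputs that are variables}\}\to\{\text{inputs that are variables}\},\\
\pi&\colon\{\text{compound inputs}\}\to\{\text{compound outputs}\}\sqcup\{*\}.
\end{align*}
The map $\kappa$ gives the wire that serves as each value in \ref{g:wire}. The map $\pi$ gives the box whose body contains each call, with $*$ for the outermost body.

\begin{defn}\label{def:reduced}
A call in the body of a box with home $y$ is {\bf loose} if
\begin{itemize}
\item its stage is $\ge y$, and
\item it uses no wire that is bound by that box or produced by a call in that body.
\end{itemize}
A support is {\bf reduced} if it has no loose call. A term is reduced if its support is.
\end{defn}

\begin{lem}\label{lem:reduce}
Every formal morphism is denoted by a reduced term, which can be computed in polynomial time.
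\end{lem}

For the time bound, the input consists of the order relation and the formal morphism, with the source and target of each subexpression written out.

\begin{proof}
Start with a term from Lemma \ref{lem:onto}. A loose call can be swapped to the front of its body, and then \ref{r:float} applies to it. The float lowers by one the number of boxes enclosing that call and each call inside it. It changes this number for no other call. So the process ends with a reduced term, after a number of floats that is at most quadratic in the number of calls.

The size of a term is polynomial in the size of its source and target. Each compound step of Lemma \ref{lem:cut} removes one call and one box and copies nothing. So the initial term is also found in polynomial time.
\end{proof}

The main step toward Theorem \ref{intro:poset} is the following.

\begin{thm}[Remark \ref{plan}(iv)]\label{thm:separate}
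There is a system of families of $K$-vector spaces, with an assignment of families to the variables, in which reduced terms from $\Gamma$ to $R$ with different supports denote different maps.
\end{thm}

\subsection{Families of vector spaces}

As in Theorem \ref{thm:components}, we evaluate a term on generic arguments and read it back from the result. This time each call leaves a transcendental scalar behind. To detect which box contains the call, we let the scalar depend on a name attached to that box.

Let $\Nm$ be a countably infinite set of {\bf names}. Define three kinds of symbols by simultaneous recursion.
\begin{itemize}
\item A {\bf wire symbol} is a pair $(n,s)$, where $n$ is an input and $s$ is a name or a call symbol.
\item A {\bf call symbol} is a triple $(\alpha,a,\vv)$, where $\alpha$ is a wire symbol, $a$ is a name, and $\vv$ is a finite list of value symbols.
\item A {\bf value symbol} is a wire symbol or an expression $\lambda_b a.(M;\vv)$. Here $b$ is a compound output, $\vv$ is a finite list of value symbols, and $M$ is a finite set of call symbols, \emph{each of which contains the name $a$ free}.
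\end{itemize}
The prefix $\lambda_b a$ binds $a$, and we identify symbols that differ by renaming bound names.

There are countably many call symbols $c$, so we can choose elements $\tau_c\in K$ that are algebraically independent over the prime field. Write $\tau^M=\prod_{c\in M}\tau_c$. Let $V$ be the $K$-vector space with basis the value symbols. Lists of $j$ value symbols form a basis of $V^{\otimes j}$.

Let $v$ be a value symbol that begins with $\lambda_b$. For each name $a$ that is not free in $v$, there is a unique way to write $v=\lambda_b a.(M_a;\vv_a)$. Put $F_v(a)=\tau^{M_a}\vv_a$.

\begin{lem}\label{lem:limit}
For each compound output $b$ and each $j\ge0$ there is a linear map $\Lambda_b\colon(V^{\otimes j})^{\Nm}\to V$ with the following property. If $v$ begins with $\lambda_b$ and has a list of length $j$, and $F(a)=F_v(a)$ for all but finitely many $a$, then $\Lambda_b(F)=v$.
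\end{lem}

\begin{proof}
It suffices to show that the functions $F_v$ are linearly independent modulo functions of finite support. Suppose $\sum_i k_iF_{v_i}(a)=0$ for all but finitely many $a$, where the $v_i$ are distinct and the sum is finite.

Let $K_0$ be the prime field and let $L=K_0(k_i)_i$. Choose a finite set $E$ of call symbols that minimizes the transcendence degree of $L(\tau_c)_{c\in E}$ over $K_0(\tau_c)_{c\in E}$. By additivity of transcendence degree, the $\tau_c$ with $c\notin E$ are algebraically independent over $L$.

Choose a name $a$ for which the equation holds and which is free in no $v_i$ and in no member of $E$. Write $v_i=\lambda_b a.(M_i;\vv_i)$. Each member of $M_i$ contains $a$ free, so $M_i$ is disjoint from $E$. The pairs $(M_i;\vv_i)$ are distinct, so the vectors $\tau^{M_i}\vv_i$ are linearly independent over $L$. Hence every $k_i$ is zero.
\end{proof}

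Let $X_x$ be the set of functions $\{z\in\B: z\ge x\}\to\Nm$. For $x\le y$, let $X_x\to X_y$ be restriction. Assign to every variable the constant family $V$. We write $N(\xi)$ for the vector space that a shape $N$ assigns to the restriction of $\xi$ to its home, and similarly for lists. If $N=f_*[P,Q]$ with $f\colon x\to y$, and $\eta\in X_y$, then
\[N(\eta)=\prod_{\xi\in X_x,\ \xi\mapsto\eta}\mathrm{Hom}_K\big(P(\xi),Q(\xi)\big).\]

We define two things by induction on the size of a shape $N$, at every point $\eta$ over its home:
\begin{itemize}
\item a vector $e_n(s)\in N(\eta)$, for each input $n$ of shape $N$ and each name or call symbol $s$, and
\item a linear map $r_b\colon N(\eta)\to V$, for each output $b$ of shape $N$.
\end{itemize}
For a list $Q$ of inputs, $e_Q(s)$ is the tensor product of the vectors $e_n(s)$. For a list $P$ of $j$ outputs, $r_P\colon P(\xi)\to V^{\otimes j}$ is the tensor product of the maps $r_b$.

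If $N$ is a variable, $e_n(s)$ is the basis vector $(n,s)$ and $r_b$ is the identity.

Now let $N=f_*[P,Q]$ with $f\colon x\to y$. For an input $n$, the $\xi$-component of $e_n(s)$ is $r_P$ followed by the linear map defined on basis vectors by
\begin{equation}\label{eq:reflect}
\vv\longmapsto\tau_c\,e_Q(c),\qquad\text{where } c=\big((n,s),\xi(x),\vv\big).
\end{equation}
For an output $b$ and a name $a$, let $\eta_a\in X_x$ be the extension of $\eta$ that takes the value $a$ at every $z\ge x$ with $z\not\ge y$. Put
\begin{equation}\label{eq:reify}
r_b(\varphi)=\Lambda_b\Big(a\mapsto r_Q\big(\varphi_{\eta_a}(e_P(a))\big)\Big).
\end{equation}

Next we attach symbols to the parts of a reduced term. An {\bf environment} for a value, call, or body consists of a point $\xi$ that takes finitely many values, together with a name or call symbol $s(n)$ for each wire $n$ of its context. The point lies over the home of the value, the stage of the call, or the base of the body. A name is {\bf fresh} if it is not a value of $\xi$ and is free in no $s(n)$. Environments pass to subexpressions by restriction, except as stated below.
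\begin{itemize}
\item A wire $n$, as a value, has symbol $(n,s(n))$.
\item A call $n(v_1,\ldots,v_j)$ of stage $x$ has symbol $c=((n,s(n)),\xi(x),\vv)$, where $\vv$ lists the symbols of the $v_i$. In the rest of its body, $s$ takes the value $c$ on the wires it produces.
\item A body has symbol $(M;\vv)$, where $M$ is the set of symbols of its calls and $\vv$ lists the symbols of its final tuple.
\item A box $b$ at the point $\eta$ has symbol $\lambda_b a.(M;\vv)$. Here $a$ is fresh, and $(M;\vv)$ is the symbol of its body at $\eta_a$, with $s$ taking the value $a$ on the bound wires.
\end{itemize}

\begin{lem}\label{lem:symbols}
For a reduced term these rules give well-defined symbols. They commute with permutations of the names, and no fresh name is free in them. If a call or value has $n$ in its context, then every free name of $s(n)$ is free in its symbol.
\end{lem}

\begin{proof}
We prove the statements together by induction, and only boxes require an argument. Let $b$ be a box with stage $x$ and home $y$. We first check, in the order of the calls in its body, that each call symbol contains $a$ free. The call is not loose, so one of three things happens.
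\begin{itemize}
\item Its stage $z$ satisfies $z\not\ge y$. Since $z\ge x$, the middle entry of its symbol is $\eta_a(z)=a$.
\item It uses a wire $n$ bound by $b$. Then $s(n)=a$.
\item It uses a wire $n$ produced by an earlier call of the body. Then $s(n)$ is the symbol of that call, which contains $a$ free.
\end{itemize}
In the last two cases, $a$ is free in its symbol by the inductive hypothesis. So $\lambda_b a.(M;\vv)$ is a value symbol.

The transposition of two fresh names fixes the environment of the box. Hence the symbol does not depend on the choice of $a$, and it commutes with permutations. Its free names come from the environment, because $a$ is bound. Finally, a wire $n$ in the context of the box is used by a call or by the final tuple of its body. The free names of $s(n)$ differ from $a$, so they remain free.
\end{proof}

Given an environment, write $e(s)=\bigotimes_n e_n(s(n))$, where $n$ runs over the context.

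\begin{lem}\label{lem:evaluate}
The following hold for the parts of a reduced term, in any environment with point $\xi$.
\begin{enumerate}[(1)]
\item If $v$ is the value for the output $b$, then $r_b(\sem{v}_\xi\,e(s))$ is the symbol of $v$.
\item If a call produces $Q$ and has symbol $c$, then the map it denotes sends $e(s)$ to $\tau_c\,e_Q(c)$.
\item If a body $t$ has target $Q$ and symbol $(M;\vv)$, then $r_Q(\sem{t}_\xi\,e(s))=\tau^M\vv$.
\end{enumerate}
\end{lem}

\begin{proof}
We use simultaneous induction. For a wire, (1) holds by definition. For a call $n(\vv)$, apply (1) to the entries of $\vv$ and then use \eqref{eq:reflect}. This gives (2). For a body, apply (2) to its calls in order and then apply (1) to its final tuple. This gives (3).

It remains to prove (1) for a box $v=\lambda P.t$ at a point $\eta$. Put $\varphi=\sem{v}_\eta\,e(s)$. By the definition of $\lambda$,
\[\varphi_{\eta_a}(e_P(a))=\sem{t}_{\eta_a}\big(e(s)\otimes e_P(a)\big).\]
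Let $v'$ be the symbol of the box. By (3) and Lemma \ref{lem:symbols}, $r_Q$ sends this vector to $F_{v'}(a)$ for every fresh $a$. All but finitely many names are fresh, so \eqref{eq:reify} and Lemma \ref{lem:limit} give $r_b(\varphi)=v'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separate}]
Fix a name $a_0$, and take the environment for $\Gamma$ in which $\xi\in X_w$ and $s$ are both constant at $a_0$. For a reduced term $t$ with symbol $(M;\vv)$, Lemma \ref{lem:evaluate} gives
\[r_R(\sem{t}_\xi\,e(s))=\tau^M\vv.\]
The $\tau_c$ are algebraically independent, so $\sem{t}$ determines $(M;\vv)$.

We read the support from this symbol, working from the outside in. The heads of the members of $M$ are the inputs in $\pi^{-1}(*)$. The lists in these members, together with $\vv$, give the symbols of the values in the outermost body. If such a symbol is a wire symbol $(n,s')$, then $\kappa$ sends the corresponding output to $n$. If it is $\lambda_b a.(M';\vv')$, then the heads of the members of $M'$ form $\pi^{-1}(b)$, and we continue with $(M';\vv')$. Every value and every call is reached in this way, so $\kappa$ and $\pi$ are determined.
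\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:poset}]
By Lemma \ref{lem:reduce}, a formal morphism is denoted by a reduced term that is computable in polynomial time. By Theorem \ref{thm:separate}, the support of this term depends only on the formal morphism, and (c) implies (b). Lemmas \ref{lem:sound} and \ref{lem:clique} show that (b) implies (a). Finally, (a) implies (c) by the definition of equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:ringed}]
Derived categories of ringed spaces form a system \cite[Chapter 3]{lipman}, which gives one direction. For the other, regard a set $X$ as the scheme $\coprod_X\mathrm{Spec}\,K$. Its sheaves of modules are the $X$-indexed families of vector spaces, and all four operations on them are exact. So the families embed fully faithfully in the derived categories, as complexes in degree zero, compatibly with the structure of a system. Now apply Theorem \ref{intro:poset}.
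\end{proof}

\subsection{Examples}

\begin{example}
Suppose that no output is compound and no variable occurs twice as an input. Then $\kappa$ and $\pi$ are forced, so there is at most one formal morphism. Before applying this test, we may use \eqref{eq:adj} repeatedly to simplify a target that consists of one compound shape. For distinct variables $p,q,r$, this shows that there is only one formal morphism of each of the forms
\[f_*p\otimes f_*q\otimes r\to f_*(p\otimes q\otimes f^*r),\qquad f_*[p,q]\to[f_*p,f_*q],\qquad g^*f_*p\to f'_*g'^*p,\]
the last for a commuting square $fg'=gf'$. All diagrams with these endpoints commute, and they still commute when arbitrary objects are substituted for the variables.
\end{example}

\begin{example}
Let $f$ be the arrow given by $x<y$. A term from $f_*I$ to $f_*I\otimes f_*I$ has one call and two boxes. The call has stage $x$, so it cannot lie in the outermost body, and it is not loose in either box. Hence there are exactly two formal morphisms.
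\end{example}

\begin{example}\label{ex:fubini}
With the same $f$, let $p$ and $q$ be variables with home $y$. Consider formal morphisms
\[[f_*I,I]\otimes[f_*I,I]\otimes f_*f^*p\otimes f_*f^*q\otimes[p\otimes q,I]\longrightarrow I.\]
Label the five factors $k,k',n,n',m$. Let $z$ and $z'$ be the wires produced by the calls of $n$ and $n'$. Omitting empty final tuples, there are two terms
\begin{gather*}
k\Big(\lambda.\big(n();\ k'(\lambda.(n'();\ m(z,z')))\big)\Big),\\
k'\Big(\lambda.\big(n'();\ k(\lambda.(n();\ m(z,z')))\big)\Big).
\end{gather*}
Both are reduced. The calls of $n$ and $n'$ have stage $x\not\ge y$, and each other call inside a box uses a wire produced in the same body. The supports differ, so the two formal morphisms are not equal.

Now take the system of modules for a map of commutative rings $S_y\to S_x$. Both morphisms send
\[k\otimes k'\otimes(s\otimes z)\otimes(s'\otimes z')\otimes m\quad\text{to}\quad k(s)\,k'(s')\,m(z\otimes z').\]
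So this diagram commutes for modules over every map of commutative rings, but by Corollary \ref{intro:ringed} it fails in the derived categories of some map of schemes.
\end{example}

\end{document}
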